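\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\PM}{\mathbf{PSh}(M)}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Zbb}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Dictionary between\\ Monoids and their Toposes of Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

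\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of the whole of Hemelaer and Rogers' correspondence between properties of a monoid $M$ and properties of the topos $\PM$, with no induction on zigzags and none of the structure theory of geometric morphisms.
\end{abstract}

\tableofcontents

\section*{Introduction}

The right actions of a monoid $M$ on sets form a topos $\PM$. The main result of Hemelaer and Rogers \cite{HR}, which reappears in \cite[Chapter 2]{thesis}, is a dictionary between the two. The topos is atomic exactly when $M$ is a group, strongly compact when $M$ is right-factorably finitely generated, and de Morgan when $M$ is right Ore. It is strongly connected exactly when $M\times M$ is connected, and totally connected when $M$ is right collapsible. It is local, colocal or cohesive exactly when $M$ has a right absorbing, left absorbing or zero element respectively, and equivalent to $\Set$ when $M$ is trivial. In full, the dictionary consists of nine lists of equivalent conditions, with 62 conditions altogether. We prove all nine, keeping the numbering within each list.

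Many of the entries have earlier sources. On the topos side these include Johnstone \cite{Ele,PLC}. On the semigroup side they include Bulman-Fleming and Laan \cite{BFL}, Dandan, Gould, Quinn-Gregson and Zenab \cite{DGQZ}, and above all Sedaghatjoo and Khaksari \cite{SK}. Our contribution lies in the proofs, and there are three main changes.

The first concerns the hardest implication: if the connected components functor preserves powers, then $M$ has a left absorbing element. In \cite{HR}, and for products in \cite{SK}, this is shown by gluing cyclic $M$-sets into a chain, bounding the lengths of zigzags in the quotient from below, and then shortening zigzags by induction. We use instead the $M$-set of functions $M\to\Zbb$ whose values differ by at most $1$. Nothing is glued, and the estimate becomes the observation that a bounded change cannot make an unbounded sequence bounded. The induction goes too, once the conditions for $\PM$ to be de Morgan are arranged in a suitable cycle.

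The second concerns strong compactness. We recognise right-factorable submonoids as stabilisers, borrowing an observation from automata theory. There is then no need to construct the one generated by a given set.

The third is to test conditions on the object $M$ directly. Together with the Yoneda lemma and one explicit adjunction, this replaces the appeals in \cite{HR} to Diaconescu's theorem, the classification of projective $M$-sets, the adjoint functor theorem and the theory of sifted colimits. Some short steps of \cite{HR} are retained, and we point these out as we go.

Section \ref{sec:bg} fixes notation and proves two lemmas. The dictionary is established in Section \ref{sec:main}, and the Conclusion compares the proofs entry by entry. Numbered references to \cite{HR} and \cite{SK} follow the arXiv versions.

\section{Background}
\label{sec:bg}

\subsection{Actions and their Components}

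An $M$-set is a possibly empty set with a right action of $M$. Limits and colimits of $M$-sets are those of the underlying sets. We write $U=\Hom(M,-)$ for the forgetful functor and $[P,Q]$ for exponentials. For a set $I$, the notation $X^I$ always means the power of $X$ with the coordinatewise action.

The global sections morphism consists of adjoint functors $C\dashv\Delta\dashv\Gamma$. Here $\Delta S$ is the set $S$ with trivial action, so that $[\Delta I,X]=X^I$. The set $\Gamma X=\Hom(1,X)$ consists of the fixed points of $X$. The set $CX$ consists of its \textbf{components}, the classes of the least equivalence relation with $x\sim xm$ for all $x$ and $m$. We let $\alpha:\Gamma\to C$ send a fixed point to its component. The projectivity and flatness properties of the one-element $M$-set mentioned in \cite{HR} are by definition preservation properties of $\Gamma$ and $C$, and we state them in that form.

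We call $X$ \textbf{connected} (or indecomposable) if $CX=1$. Every $xM$ is connected, and so is every image of a connected $M$-set. By the definition of $\sim$, a function on $X$ which is unchanged by the action is constant on components. In particular, the only complemented subobjects of a connected $X$ are $\varnothing$ and $X$.

The subsets of $M$ form an $M$-set under
\begin{equation}\label{eq:subsets}
A\cdot m=\{n\in M: mn\in A\}.
\end{equation}
The right ideals form a sub-$M$-set $\Omega$ of it, which is the subobject classifier \cite[I.4]{MLM}. If $A$ is a right ideal and $a\in A$, then $A\cdot a=M$.

Beyond this we need only basic category theory: the Yoneda lemma, preservation of limits and colimits by adjoints, and the construction of finite limits from pullbacks and a terminal object. Once, in Theorem \ref{thm:compact}, we use that finite limits commute with filtered colimits in $\Set$.

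\subsection{Idempotents and Points}

\begin{lemma}\label{lem:idem}
For an idempotent $e\in M$, the functor $X\mapsto Xe$ is represented by $eM$. It has left adjoint $S\mapsto\Delta S\times eM$ and right adjoint $S\mapsto\Map(Me,S)$, where $(f\cdot m)(z)=f(mz)$.
\end{lemma}
\begin{proof}
Evaluation at $e$ is a bijection $\Hom(eM,X)\to Xe$, which also gives the left adjoint. Functions $g:Xe\to S$ correspond to morphisms $\phi:X\to\Map(Me,S)$ by the mutually inverse formulas $\phi(x)(z)=g(xz)$ and $g(x)=\phi(x)(e)$.
\end{proof}

We identify a \textbf{point} of $\PM$ with its inverse image, a functor $F:\PM\to\Set$ which preserves finite limits and has a right adjoint. Morphisms of points are natural transformations. A point is \textbf{essential} if it also has a left adjoint. Taking $e=1$ above shows that $U$ is an essential point.

For a non-empty subset $I\subseteq M$, put
\[
E_I=\{m\in M: am=bm\text{ for all }a,b\in I\}.
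\]
This is the joint equalizer of the morphisms $M\to M$ given by left multiplication by the elements of $I$.

\begin{lemma}\label{lem:points}
Let $F:\PM\to\Set$ be a functor which preserves coproducts.
\begin{enumerate}[label=(\roman*)]
\item There is exactly one natural transformation $F\to C$.
\item If $F$ is terminal among points, or among essential points, then $FM=1$.
\item If $FM=1$ and $F$ preserves the joint equalizer $E_I$, then $E_I\neq\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $X$ has components $X_i$, then $FX=\bigsqcup_i FX_i$. Naturality forces $FX_i$ to be sent to the element $X_i$ of $CX$, and this rule is natural.

(ii) By the Yoneda lemma, $FM\cong\Nat(U,F)=1$.

(iii) The set $FE_I$ is a joint equalizer of maps $1\to1$, so it is non-empty, whereas $F\varnothing=\varnothing$.
\end{proof}

\section{Properties of the Monoid and of its Topos}
\label{sec:main}

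\subsection{Groups and Boolean Toposes}

\begin{definition}
The topos $\PM$ is \textbf{atomic} if $\Delta$ is logical, that is, preserves exponentials and the subobject classifier. It is \textbf{Boolean} if all subobjects are complemented.
\end{definition}

\begin{theorem}[{Criteria for atomicity, \cite[Theorem 2.4]{HR}}]\label{thm:atomic}
The following are equivalent:
\begin{enumerate}
\item $\PM$ is atomic;
\item the subobject classifier is preserved by $\Delta$;
\item $M$ is a group;
\item $\PM$ is Boolean.
\end{enumerate}
\end{theorem}
\begin{proof}
($1\Leftrightarrow2$) Exponentials are always preserved, since $\Delta(S^I)=(\Delta S)^I=[\Delta I,\Delta S]$.

($2\Rightarrow3$) Condition 2 says that $\Omega=\{\varnothing,M\}$. Then $aM=M$ for all $a$, so $M$ is a group.

($3\Rightarrow4$) Under a group action, the complement of a stable subset is stable.

($4\Rightarrow2$) As $M$ is connected, its only complemented subobjects are $\varnothing$ and $M$.
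\end{proof}

Only the last step differs in substance from \cite{HR}.

\subsection{Stabilisers and Strong Compactness}

\begin{definition}
A submonoid $N\subseteq M$ is \textbf{right-factorable} if $n\in N$ and $nm\in N$ imply $m\in N$. We call $M$ \textbf{right-factorably finitely generated} if some finite subset lies in no proper right-factorable submonoid. The topos $\PM$ is \textbf{strongly compact} if $\Gamma$ preserves filtered colimits.
\end{definition}

\begin{lemma}\label{lem:stab}
The right-factorable submonoids are exactly the stabilisers $\{m:xm=x\}$ of elements $x$ of $M$-sets.
\end{lemma}
\begin{proof}
If $xn=x$ and $xnm=x$, then $xm=x$. Conversely, a right-factorable submonoid $N$ is its own stabiliser for the action \eqref{eq:subsets}. Indeed, for $n\in N$ we have $nm\in N\Leftrightarrow m\in N$, so $N\cdot n=N$; and $N\cdot n=N$ implies $n\in N$ because $1\in N$.
\end{proof}

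\begin{theorem}[{Criteria for strong compactness, \cite[Theorem 2.13]{HR}}]\label{thm:compact}
The following are equivalent:
\begin{enumerate}
\item $\PM$ is strongly compact;
\item the $M$-set $1$ is finitely presentable;
\item $M$ is right-factorably finitely generated.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions 1 and 2 both say that $\Hom(1,-)$ preserves filtered colimits. By Lemma \ref{lem:stab}, condition 3 says that there is a finite $T\subseteq M$ with
\begin{equation}\label{eq:fix}
\Gamma X=\{x\in X: xt=x\text{ for all }t\in T\}\qquad\text{for every }X.
\end{equation}

($3\Rightarrow1$) The right side of \eqref{eq:fix} is a finite limit of copies of $UX$, so it commutes with filtered colimits.

($1\Rightarrow3$) For finite $S\subseteq M$, let $M_S$ be the $M$-set with one generator $u_S$ and relations $u_Ss=u_S$ for $s\in S$. These form a directed system with colimit $1$, so some $M_S$ has a fixed point. This point becomes equal to the generator in some later $M_T$, so $u_T$ is fixed. Any element fixed by $T$ is the image of $u_T$ under a morphism, which gives \eqref{eq:fix}.
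\end{proof}

The system $(M_S)$ is the one used in \cite{HR}, following Johnstone's treatment of groups \cite[C3.4.1(b)]{Ele}; see also \cite[Theorem 3.10]{DGQZ}. For free monoids, Lemma \ref{lem:stab} is the classical description of unitary submonoids as stabilisers of states of automata \cite[Chapter 3]{BPR}.

\subsection{Right Absorbing Elements and Local Toposes}

\begin{definition}
An element $r\in M$ is \textbf{right absorbing} if $rm=r$ for all $m$, that is, if $r\in\Gamma M$. The topos $\PM$ is \textbf{local} if $\Gamma$ has a right adjoint.
\end{definition}

\begin{theorem}[{Criteria for localness, \cite[Theorem 2.24]{HR}}]\label{thm:local}
The following are equivalent:
\begin{enumerate}
\item some element of $M$ is right absorbing;
\item $\Gamma$ preserves epimorphisms;
\item $\PM$ is local;
\item $\alpha$ is epic (punctual local connectedness);
\item $C$ is full;
\item $\Gamma X\neq\varnothing$ whenever $X\neq\varnothing$;
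\item $\PM$ has an initial point.
\end{enumerate}
\end{theorem}
\begin{proof}
($1\Rightarrow3$) If $r$ is right absorbing then $\Gamma X=Xr$, and Lemma \ref{lem:idem} applies.

($3\Rightarrow2\Rightarrow4$) Left adjoints preserve epimorphisms, and $\alpha_X$ is the image under $\Gamma$ of the surjection $X\to\Delta CX$.

($4\Rightarrow5$) Choose a fixed point in each component of $Y$. To lift $g:CX\to CY$, send all of each component $K$ of $X$ to the chosen point of $g(K)$.

($5\Rightarrow6\Rightarrow1$) A map $C1\to CX$ lifts to a fixed point $1\to X$. Now take $X=M$.

($3\Rightarrow7$) The functor $\Gamma$ is a point, and $\Nat(\Gamma,F)\cong F1=1$ for every point $F$.

($7\Rightarrow1$) Let $F$ be initial. The unique $t:F\to U$ is unchanged by composition with each transformation $x\mapsto xm$ of $U$, so $t_M$ maps $FM$ into $\Gamma M$. And $FM\neq\varnothing$, since $F$ sends the epimorphism $M\to1$ to a surjection onto $F1=1$.
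\end{proof}

The steps $2\Rightarrow4\Rightarrow5$ and $6\Rightarrow1$ are as in \cite{HR}. Compare \cite{PLC} for general toposes.

\subsection{The Right Ore Condition and de Morgan's Law}

\begin{definition}
We call $M$ \textbf{right Ore} if $aM\cap bM\neq\varnothing$ for all $a,b\in M$. For a sub-$M$-set $A\subseteq X$, the largest sub-$M$-set disjoint from $A$ is $\neg A=\{x:xM\cap A=\varnothing\}$. The topos $\PM$ is \textbf{de Morgan} if always $\neg A\cup\neg\neg A=X$, that is, if every $\neg A$ is complemented.
\end{definition}

\begin{theorem}[{Criteria for de Morgan's law, \cite[Theorem 2.31]{HR}}]\label{thm:morgan}
The following are equivalent:
\begin{enumerate}
\item $C$ preserves monomorphisms;
\item in a connected $M$-set, any two non-empty sub-$M$-sets meet;
\item $M$ is right Ore;
\item in a connected $M$-set, every non-empty sub-$M$-set is connected;
\item $\Omega$ has exactly two components;
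\item $\PM$ is de Morgan;
\item $\alpha$ is monic (copunctual local connectedness).
\end{enumerate}
\end{theorem}
\begin{proof}
($3\Rightarrow6$) Let $x\notin\neg A$, say $xa\in A$, and let $m\in M$. Choosing $u,v$ with $mu=av$ gives $xmu=xav\in A$, so $xm\notin\neg A$.

($6\Rightarrow2$) If $X$ is connected and $A\neq\varnothing$, then $\neg A$ is complemented and proper, hence empty.

($2\Rightarrow4$) Two different components of a sub-$M$-set would be disjoint.

($4\Rightarrow1$) For $A\subseteq X$, each component of $X$ contains at most one component of $A$.

($1\Rightarrow7$) The map $\alpha_X$ is the image under $C$ of the inclusion $\Delta\Gamma X\subseteq X$.

($7\Rightarrow5$) Every non-empty right ideal lies in the component of $M\in\Omega$. The ideal $\varnothing$ does not, since $\varnothing$ and $M$ are distinct fixed points.

($5\Rightarrow3$) The non-empty right ideals always lie in one component, so the other is $\{\varnothing\}$. Hence $(aM)\cdot b\neq\varnothing$ in $\Omega$, which says that $bM$ meets $aM$.
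\end{proof}

For $3\Leftrightarrow6$ see \cite[D4.6.3(a)]{Ele}, and for $3\Leftrightarrow4\Leftrightarrow7$ see \cite[Section 2]{SK}. The steps $4\Rightarrow1\Rightarrow7$ and $5\Rightarrow3$ follow \cite{HR}. Both \cite{HR} and \cite{SK} reach 4 from 3 by induction on a zigzag, which the route through 6 avoids.

\subsection{The Diagonal Action and Strong Connectedness}

\begin{definition}
The topos $\PM$ is \textbf{strongly connected} if $C$ preserves finite products. It is \textbf{pre-cohesive} if it is also local. (The general definition further asks for hyperconnectedness. This always holds here, as $\Delta$ is full and faithful and subquotients of trivial actions are trivial.)
\end{definition}

\begin{theorem}[{Criteria for strong connectedness, \cite[Proposition 2.36]{HR}}]\label{thm:strong}
The following are equivalent:
\begin{enumerate}
\item $\PM$ is strongly connected;
\item $C$ preserves binary products;
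\item the diagonal $M\to M\times M$ is an initial functor;
\item the category of spans in $M$ is connected;
\item connected $M$-sets are closed under binary products;
\item the $M$-set $M\times M$ is connected.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $C1=CM=1$, we have $1\Leftrightarrow2\Rightarrow5\Rightarrow6$.

($3\Leftrightarrow4\Leftrightarrow6$) Condition 3 means that the comma category of the diagonal over the unique object is connected. This is the category of spans. Its objects are the pairs $(a,b)$ and its arrows are $m:(am,bm)\to(a,b)$, so its components are those of the $M$-set $M\times M$.

($6\Rightarrow2$) Given $x\in X$ and $y\in Y$, the morphism $(a,b)\mapsto(xa,yb)$ has connected image, so $(xm,y)\sim(x,y)\sim(x,ym)$ for all $m$. The component of $(x,y)$ therefore depends only on those of $x$ and $y$. This defines an inverse to $C(X\times Y)\to CX\times CY$.
\end{proof}

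The equivalence of 1, 5 and 6 goes back to \cite{BFL} and \cite[Theorem 3.2]{SK}.

\begin{corollary}[{Cf.\ \cite{PLC}, \cite[Lemma 2.38]{HR}}]
The topos $\PM$ is pre-cohesive if and only if it is local.
\end{corollary}
\begin{proof}
If $r$ is right absorbing, then $M\times\{br\}$ is a sub-$M$-set of $M\times M$ isomorphic to $M$. Hence $(a,b)\sim(ar,br)\sim(br,br)\sim(1,1)$.
\end{proof}

\subsection{Bounded Oscillation and Preservation of Powers}

\begin{proposition}\label{prop:powers}
If the comparison map $C(X^{\Nbb})\to(CX)^{\Nbb}$ is injective for every $X$, then $M$ is right Ore.
\end{proposition}
\begin{proof}
Consider the $M$-set
\[
L=\{f:M\to\Zbb \ :\ |f(m)-f(n)|\leq1\text{ for all }m,n\},\qquad(f\cdot m)(n)=f(mn),
\]
and regard integers as constant functions. Suppose that $aM\cap bM=\varnothing$. The function $f$ equal to $k+1$ on $aM$ and to $k$ elsewhere satisfies $f\cdot a=k+1$ and $f\cdot b=k$. So all constants lie in one component of $L$, and by hypothesis
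\[
(0,0,0,\dots)\sim(0,1,2,\dots)\quad\text{in }L^{\Nbb}.
\]
But acting by $m$ on $(f_k)_{k\in\Nbb}$ changes each integer $f_k(1)$ by at most $1$. Whether the sequence $(f_k(1))_{k\in\Nbb}$ is bounded thus depends only on the component of $(f_k)_{k\in\Nbb}$, a contradiction.
\end{proof}

This replaces \cite[Proposition 2.43]{HR} and the chain construction in \cite[Propositions 3.4 and 3.5]{SK}, to which we owe the idea of sending coordinates ever further apart. Defining a function separately on $aM$ and its complement is the device by which \cite[Proposition 2.4]{SK} connects a whole cofree $M$-set. Our addition is the restriction to oscillation at most $1$. It keeps the constants connected, and lets evaluation at $1$ measure how far an element has moved.

\begin{lemma}\label{lem:diag}
If $M$ is right Ore and $I\subseteq M$ is a non-empty subset with $M^I$ connected, then $E_I\neq\varnothing$.
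\end{lemma}
\begin{proof}
By Theorem \ref{thm:morgan}, the sub-$M$-set generated by $(a)_{a\in I}$ meets the sub-$M$-set of constant tuples.
\end{proof}

The same tuple, with $I=M$, is used in \cite[Theorem 3.9]{SK} and in \cite{HR}.

\subsection{Collapsible Monoids and Total Connectedness}

\begin{definition}
We call $M$ \textbf{right collapsible} if $E_{\{a,b\}}\neq\varnothing$ for all $a,b\in M$. The topos $\PM$ is \textbf{totally connected} if $C$ preserves finite limits.
\end{definition}

We append \cite[Proposition 2.51]{HR} to the next list as a seventh condition.

\begin{theorem}[{Criteria for total connectedness, \cite[Theorem 2.48]{HR}}]\label{thm:total}
The following are equivalent:
\begin{enumerate}
\item $\PM$ is totally connected;
\item the one-object category $M$ is cofiltered;
\item $M$ is right collapsible;
\item $C$ preserves pullbacks;
\item $C$ preserves equalizers;
\item $\PM$ has a terminal point;
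\item $\PM$ is de Morgan and strongly connected.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions 2 and 3 agree by definition, and $1\Leftrightarrow4$ because $C1=1$.

($1\Rightarrow5,6,7$) Conditions 5 and 7 are immediate. Moreover $C$ is a point, and it is terminal by Lemma \ref{lem:points}(i).

($5$, $6$ or $7\Rightarrow3$) Take $I=\{a,b\}$. Under 5, apply Lemma \ref{lem:points}(iii) to $C$. Under 6, apply Lemma \ref{lem:points}(ii) and (iii) to the terminal point. Under 7, apply Lemma \ref{lem:diag}.

($3\Rightarrow4$) In any $M$-set, the relation `$xm=ym$ for some $m$' is reflexive, symmetric and contained in $\sim$. It is transitive, since $xm=ym$, $yn=zn$ and $mp=np$ give $xmp=zmp$. It relates $x$ to $xa$, since $E_{\{1,a\}}\neq\varnothing$. Hence it equals $\sim$.

Now take $f:X\to Z$ and $g:Y\to Z$. If $f(x)\sim g(y)$, then $(xm,ym)\in X\times_ZY$ for some $m$, so $C(X\times_ZY)\to CX\times_{CZ}CY$ is surjective. If $x\sim x'$ and $y\sim y'$, choose $m$ with $xm=x'm$ and then $n$ with $ymn=y'mn$. Then $(x,y)mn=(x',y')mn$, so the map is injective.
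\end{proof}

The last step is the usual argument for filtered colimits, written for one object. The equivalence $3\Leftrightarrow7$ is in essence \cite[Corollary 3.8]{SK}.

\subsection{Left Absorbing Elements and Colocal Toposes}

\begin{definition}
An element $l\in M$ is \textbf{left absorbing} if $ml=l$ for all $m$, that is, if $l\in E_M$. The topos $\PM$ is \textbf{colocal} if $C$ has a left adjoint. An $M$-set is \textbf{rigid} if its only endomorphism is the identity.
\end{definition}

\begin{theorem}[{Criteria for colocalness, \cite[Theorem 2.56]{HR}}]\label{thm:colocal}
The following are equivalent:
\begin{enumerate}
\item some element of $M$ is left absorbing;
\item $M$ has a least non-empty right ideal, and it is rigid;
\item there is an initial object among connected $M$-sets;
\item each connected $M$-set has a least non-empty sub-$M$-set, and it is rigid;
\item there is a terminal object among essential points;
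\item $C$ has a left adjoint preserving connected limits;
\item $\PM$ is colocal;
\item $C$ preserves all products;
\item $C$ preserves all powers.
\end{enumerate}
\end{theorem}
\begin{proof}
($1\Rightarrow3,6$) If $l$ is left absorbing, then $xml=xl$ and $x\sim xl$, so $x\mapsto xl$ induces a natural bijection $CX\cong Xl$. By Lemma \ref{lem:idem}, $C$ is represented by the connected $M$-set $lM$, giving 3. Its left adjoint is $S\mapsto\Delta S\times lM$, and taking the product with a fixed object preserves connected limits.

($6\Rightarrow7\Rightarrow8\Rightarrow9$) Right adjoints preserve products.

($9\Rightarrow1$) By Proposition \ref{prop:powers}, $M$ is right Ore. All powers of $M$ are connected, so $E_M\neq\varnothing$ by Lemma \ref{lem:diag}.

($7\Rightarrow5\Rightarrow1$) Under 7, $C$ is an essential point, terminal by Lemma \ref{lem:points}(i). Essential points preserve all limits, so 5 gives $E_M\neq\varnothing$ by Lemma \ref{lem:points}(ii) and (iii).

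($3\Rightarrow4\Rightarrow2$) Let $P$ be initial, let $X$ be connected, and let $A$ be the image of $P\to X$. By uniqueness this morphism factors through every $xM$, so $A$ is the least non-empty sub-$M$-set. An endomorphism of $A$ leaves the surjection $P\to A$ unchanged, so it is the identity. For 2, take $X=M$.

($2\Rightarrow1$) Let $A$ be the least non-empty right ideal and let $m\in M$. Since $A\subseteq mM$, the right ideal $\{n:mn\in A\}$ is non-empty, so it contains $A$. Thus $a\mapsto ma$ is an endomorphism of $A$, and $ma=a$ for all $a\in A$.
\end{proof}

The bijection $CX\cong Xl$ and the steps $3\Rightarrow4$ and $2\Rightarrow1$ are adapted from \cite{HR}. The equivalence $1\Leftrightarrow8$ is due to \cite{SK}.

\begin{remark}
In conditions 2 and 4, \cite{HR} writes `minimal', and its proof uses the word to mean `least'. This reading is necessary. If $M=\{1,a,b\}$ with $a$ and $b$ right absorbing, then $\{a\}$ is a rigid minimal right ideal, but no element is left absorbing.
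\end{remark}

\subsection{Zero Elements and Cohesion}

\begin{definition}
A \textbf{zero} is an element which is both left and right absorbing. The topos $\PM$ is \textbf{bilocal} if it is local and colocal. It is \textbf{cohesive} if it is pre-cohesive and $C$ preserves powers.
\end{definition}

\begin{theorem}[{Criteria for cohesion, \cite[Theorem 2.59]{HR}}]\label{thm:zero}
The following are equivalent:
\begin{enumerate}
\item $M$ has a zero;
\item $\Gamma$ is full;
\item $\alpha$ is split monic;
\item $\alpha$ is invertible;
\item $\PM$ is bilocal;
\item $\alpha$ is epic and $C$ preserves powers, that is, $\PM$ is cohesive;
\item $\PM$ is local and $C$ preserves monomorphisms;
\item $C$ has a left adjoint $c$ with $c1\cong1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorems \ref{thm:local}, \ref{thm:morgan} and \ref{thm:colocal} give $1\Rightarrow6\Rightarrow5\Rightarrow7\Rightarrow4$.

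($4\Rightarrow2,3,8$) Condition 3 is clear. The functor $\Gamma\cong C$ is full by Theorem \ref{thm:local}, and its left adjoint is $\Delta$.

($2$, $3$ or $8\Rightarrow1$) In each case $\Gamma M$ is a singleton. Under 2, its identity map lifts to a surjection $M\to\Delta\Gamma M$, and $M$ is connected. Under 3, it is a retract of $CM=1$. Under 8, it is $\Hom(c1,M)\cong CM$. Write $\Gamma M=\{r\}$. Each $mr$ is again right absorbing, so $mr=r$ and $r$ is a zero.
\end{proof}

Menni \cite{Menni} proves $4\Leftrightarrow6$ for all pre-cohesive presheaf toposes.

\subsection{Conditions Forcing Triviality}

\begin{definition}
A functor $F:\PM\to\Set$ preserving finite products has comparison maps $\theta_{P,Q}:F[P,Q]\to\Map(FP,FQ)$, induced by evaluation. It is \textbf{cartesian-closed} if these are bijective, and \textbf{sub-cartesian-closed} if they are injective. \textbf{Logical} and \textbf{sublogical} functors satisfy these respective conditions together with one on the subobject classifier. The topos $\PM$ is \textbf{localic} if every object is a subquotient of some $\Delta S$.
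\end{definition}

\begin{theorem}[{Criteria for triviality, \cite[Theorem 2.62]{HR}}]\label{thm:trivial}
The following are equivalent, whichever alternative is chosen where several are offered:
\begin{enumerate}
\item $M$ has one element;
\item $\Delta\dashv\Gamma$ is an equivalence;
\item $\Gamma$ is full and faithful;
\item $\Gamma$ is faithful;
\item $\PM$ is localic;
\item $C$ is full and faithful;
\item $C$ is faithful;
\item $\Gamma$ is logical, or cartesian-closed;
\item $\Gamma$ is sublogical, or sub-cartesian-closed;
\item $\PM$ is atomic and $C$ preserves (finite) products;
\item $C$ has one of the four properties named in 8 and 9;
\item $\Gamma$ reflects the terminal object, monomorphisms, binary products, or binary coproducts.
\end{enumerate}
\end{theorem}
\begin{proof}
If $M$ is trivial, then $C$, $\Delta$ and $\Gamma$ are identities and every condition holds.

($5\Rightarrow1$) The action of $M$ on itself is trivial.

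($6\Rightarrow7\Rightarrow1$) The set $M\cong\Hom(M,M)$ embeds in $\Map(CM,CM)=1$.

($10\Rightarrow1$) The diagonal is a complemented subobject of the connected $M$-set $M\times M$, so it is everything.

($11\Rightarrow7$) In all four cases the maps $\theta_{P,Q}$ for $C$ are injective. Taking $P=\Delta\Nbb$, Proposition \ref{prop:powers} and Theorem \ref{thm:morgan} show that $\alpha$ is monic. The map $f\mapsto Cf$ is then a composite of injections,
\[
\Hom(P,Q)=\Gamma[P,Q]\xrightarrow{\ \alpha\ }C[P,Q]\xrightarrow{\ \theta\ }\Map(CP,CQ).
\]

($2$, $3$, $4$, $8$ or $9\Rightarrow12$) For $\Gamma$, the map $\theta_{P,Q}$ is $f\mapsto\Gamma f$. So in each case $\Gamma$ is faithful, and therefore reflects monomorphisms.

($12\Rightarrow1$) Form $X$ from $M\sqcup1$ by collapsing the sub-$M$-set $\Gamma M\sqcup1$ to a point. This is the only fixed point of $X$. Thus $\Gamma$ sends $X$ to a terminal object, $X\to1$ to a monomorphism, $1\leftarrow X\to1$ to a product and $1\to X\leftarrow\varnothing$ to a coproduct. Reflecting any one of these gives $X\cong1$. So the identity element of $M$ is right absorbing, and $M$ is trivial.
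\end{proof}

The object $X$ in the last step merges the two cases treated in \cite{HR}.

\section{Conclusion}

Table \ref{table} collects the dictionary. Its last column lists ingredients of the proofs in \cite{HR} which are no longer required.

\begin{table}[ht]
\caption{Summary of the dictionary and of the simplifications}\label{table}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\linewidth}{l>{\raggedright\arraybackslash}p{3.4cm}Y}
\toprule
Topos property & Monoid property & Dispensed with\\
\midrule
Atomic & group & atomicity of Boolean toposes with enough points\\
Strongly compact & right-factorably finitely generated & inductive construction of a submonoid; computation of a congruence class\\
Local & right absorbing element & classification of projectives; adjoint functor theorem; Diaconescu's theorem\\
De Morgan & right Ore & induction on zigzags; a quotient construction; the general criterion for presheaf toposes\\
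Strongly connected & $M\times M$ connected & theory of sifted colimits\\
Totally connected & right collapsible & Diaconescu's theorem; a separate equalizer argument for condition 7\\
Colocal & left absorbing element & glued chain and its length estimate; classification of essential points\\
Cohesive & zero element & passage through total connectedness\\
Equivalent to $\Set$ & trivial & computation in $[M,M]$; theorems on inclusions and localic morphisms\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Scope}

We have not revisited the examples in \cite{HR}, or its parallel statements about sheaves on spaces, as the dictionary does not depend on them. Like that paper we work classically, and we use the axiom of choice in the step $4\Rightarrow5$ of Theorem \ref{thm:local}.

\subsection{Categories with Several Objects}

Ad\'amek, Koubek and Velebil \cite{AKV} showed, for uncountable $\lambda$, that if colimits of a given shape commute with $\lambda$-small products in $\Set$, then the shape is $\lambda$-filtered. Proposition \ref{prop:powers} is related to this theorem and to that of Menni \cite{Menni}, and its proof does not depend on there being only one object.

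For a small category $\mathcal{D}$, let $L(d)$ consist of the integer-valued functions of oscillation at most $1$ on the arrows into $d$, with $(f\cdot m)(n)=f(mn)$. Suppose that arrows $a$ and $b$ into $d$ cannot be completed to a commutative square. The function equal to $k+1$ on the arrows factoring through $a$, and to $k$ elsewhere, restricts along $a$ and $b$ as the constants $k+1$ and $k$ do. So the constants in $L(d)$ lie in one component of $L$. Boundedness of the values at identity arrows still separates $(0,0,\dots)$ from $(0,1,\dots)$ in $L^{\Nbb}$. Hence, if the colimit functor on $\mathbf{PSh}(\mathcal{D})$ preserves countable powers, then $\mathcal{D}$ satisfies the right Ore condition.

\end{document}
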